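\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Pre}{Pre}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}{Corollary}

\title[Hamiltonian star systems with singularities]{Hyperbolicity for Hamiltonian star systems with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the compact invariant sets of a $C^2$ Hamiltonian near which all closed orbits are robustly hyperbolic. Singularities are allowed and no genericity is assumed. For a non-wandering set, the condition is that the tangent flow be partially hyperbolic with a centre of dimension at most two. We also prove that a compact component of an energy level is regular and Anosov as soon as the closed orbits passing near one of its points are robustly hyperbolic. Both results extend the main theorem of \cite{BRT}.
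\end{abstract}

\maketitle

\section{Introduction}

\subsection{Star flows and singularities}
A flow is a \emph{star flow} if its closed orbits and singularities are hyperbolic, and the same holds for every $C^1$-close flow. Liao and Ma\~n\'e asked how much uniform hyperbolicity this forces. Without singularities the answer is due to Gan and Wen (\cite{GW}): the chain recurrent set is hyperbolic. The Lorenz attractor shows that singularities require a weaker notion. Shi, Gan and Wen (\cite{SGW}) obtained singular hyperbolicity for generic star flows under a condition on the indices. Bonatti and da Luz (\cite{BdL}) described an open and dense set of star flows by \emph{multisingular hyperbolicity}, a property of reparametrized normal cocycles rather than of the tangent flow.

\subsection{The Hamiltonian star systems}
The conservative theory starts with Newhouse (\cite{N}). Bessa, Ferreira and Rocha (\cite{BFR}) proved that a regular star energy hypersurface in a closed symplectic $4$-manifold is Anosov. For a star level containing critical points, they found Anosov levels arbitrarily close to it. Bessa, Rocha and Torres (\cite{BRT}) settled the regular case in every dimension. Contreras and Mazzucchelli (\cite{CM}) treated geodesic flows of surfaces, perturbing only the metric. The $C^2$ topology on Hamiltonians cannot be replaced by a much finer one, because of Herman's robustly aperiodic levels (\cite{He}).

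The theorem of \cite{BRT} assumes that the set under study is a whole hypersurface, that it has no singularities, and that the star property holds on all of it. Theorem~\ref{local} removes the first two assumptions. Singular star sets do exist and, in contrast with the dissipative case, they are described by a splitting of the tangent flow itself. Theorem~\ref{global} removes the last two assumptions. In particular, the singular alternative of \cite{BFR} never occurs.

The proofs do not use the dichotomy for periodic cocycles or the ergodic closing lemma, on which \cite{BRT} relies. We express the star property as a spectral gap, in the spirit of Johnson (\cite{J}) and of Aubry, MacKay and Baesens (\cite{AMB}). The gap survives at singularities, on the extended linear Poincar\'e flow of Li, Gan and Wen (\cite{LGW}). As in the dissipative theory, forbidden ways of approaching a singularity are then excluded by creating closed orbits through it.

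\section{Basic definitions and statement of the results}

\subsection{Hamiltonians and tangent map structures}
Let $(M,\omega)$ be a symplectic manifold without boundary, not necessarily compact, of dimension $2d\geq4$. We fix a Riemannian metric $\omega(\cdot,J\cdot)$, with $J$ a compatible almost complex structure. Hamiltonians are of class $C^2$. We write
$$\|G\|=\sup_M\max\{|G|,|dG|,|\nabla^2G|\},$$
using the operator norm for the Hessian, and $H_n\to H$ means $\|H_n-H\|\to0$. The vector field $X_H$ is given by $\omega(X_H,\cdot)=dH$ and its flow is $X_H^t$. Closed orbits are non-constant.

For a line $\ell\subset T_xM$, let $\ell^\omega$ be its $\omega$-orthogonal, and give $\NN_\ell=\ell^\omega/\ell$ the quotient norm. The tangent flow acts on lines and induces symplectic maps
$$\Phi_H^t\colon\NN_\ell\to\NN_{DX_H^t\ell}.$$
The \emph{lift} of a regular point $x$ is the line $\R X_H(x)$. On lifts, $\Phi^t_H$ is the transversal linear Poincar\'e flow. A closed orbit is \emph{hyperbolic} if $\Phi_H^t$, at the period, has no eigenvalue of modulus one.

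At a singularity $\sigma$ we write $A=DX_H(\sigma)$, and $Q$ for the quadratic part of $H$. We call $\sigma$ \emph{nondegenerate} if $A$ is invertible. Let $V^s$ and $V^u$ be the spectral subspaces of $A$ for negative and positive real parts, and let $W^s(\sigma)$ and $W^u(\sigma)$ be the invariant manifolds tangent to them. A hyperbolic singularity is \emph{simple} if exactly one eigenvalue $\lambda$, counted with multiplicity, has the least positive real part. In that case $\Pi_\sigma$ is the plane spanned by the eigenvectors of $\pm\lambda$, and $W^{ss}(\sigma)$ is the strong stable manifold, a hypersurface in $W^s(\sigma)$.

\subsection{Invariant splittings and hyperbolicity}
Let $\Lambda$ be a compact $X_H^t$-invariant set.

\begin{definition}
The pair $(H,\Lambda)$ is a \textbf{star system} if there are an open set $U\supset\Lambda$ and $\delta>0$ such that, whenever $\|G\|<\delta$, every closed orbit of $H+G$ contained in $U$ is hyperbolic.
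\end{definition}

Nothing is required of the singularities. For a regular energy hypersurface this is the definition of \cite{BRT}.

\begin{definition}
The set $\Lambda$ is \textbf{transversally hyperbolic} if $DX_H^t$ has a continuous invariant dominated splitting
$$T_\Lambda M=E^s\oplus E^c\oplus E^u,\qquad \dim E^s=\dim E^u,\qquad \dim E^c\leq2,$$
with $E^s$ uniformly contracted and $E^u$ uniformly expanded. The dimensions are only required to be locally constant.
\end{definition}

Since $X_H$ is bounded and invariant, it lies in $E^c$. So $E^c$ is trivial only at finitely many hyperbolic singularities, which are isolated in $\Lambda$. On a set without singularities, $E^s$ and $E^u$ project to a uniformly hyperbolic splitting for $\Phi^t_H$. A compact regular component of an energy level with such a hyperbolic splitting is called \emph{Anosov}.

We use the following standard facts (\cite{HPS}). The splitting extends to the maximal invariant set of a neighbourhood of $\Lambda$, also for nearby Hamiltonians. Each point $y$ of that set has local strong manifolds $\mathcal W^s(y)$ and $\mathcal W^u(y)$, tangent to $E^s$ and $E^u$. They have uniform size, depend continuously on $y$ and on the Hamiltonian, and lie in the energy level of $y$.

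We say that $\Lambda$ is \emph{non-wandering} if, for every $x\in\Lambda$, every neighbourhood of $\Lambda$ contains arbitrarily long orbit arcs with both ends arbitrarily close to $x$. Limit sets and supports of invariant measures are examples. So is every compact component of an energy level, regular or not, by Poincar\'e recurrence. We say that $\Lambda$ is \emph{chain recurrent} if the restricted flow $X_H^t|_\Lambda$ is.

For a compact set $K$, let $P(K)$ be the set of limits of points $x_n\in\gamma_n$, where $\gamma_n\subset K$ is a closed orbit of $H_n$ and $H_n\to H$. It is compact and invariant. The \emph{preperiodic part} $\Pre(\Lambda)\subset\Lambda$ is the intersection of the sets $P(K)$ over all compact neighbourhoods $K$ of $\Lambda$.

\subsection{Statement of the results}

\begin{maintheorem}\label{local}
Let $\Lambda$ be a compact invariant set of $H\in C^2(M,\R)$.
\begin{enumerate}
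\item $(H,\Lambda)$ is a star system if and only if $\Pre(\Lambda)$ is transversally hyperbolic.
\item Suppose that either
\begin{enumerate}
\item[(a)] $\Lambda$ is non-wandering, or
\item[(b)] $\Lambda$ is chain recurrent, lies in one energy level, and its singularities are nondegenerate.
\end{enumerate}
Then $(H,\Lambda)$ is a star system if and only if $\Lambda$ is transversally hyperbolic.
\end{enumerate}
\end{maintheorem}

When $\Lambda$ is a regular energy hypersurface we recover \cite[Theorem 1]{BRT}. For a singular example, take $\lambda,\mu>0$ and
$$H=\tfrac12p^2-\tfrac12\mu^2q^2+\tfrac14q^4+\lambda xy$$
on $\R^4$, and let $\Lambda$ be the figure eight $\{H=x=y=0\}$. Every closed orbit of $H$ has transversal exponents $\pm\lambda$. Yet, by Theorem~\ref{local}, $(H,\Lambda)$ is a star system exactly when $\mu<\lambda$. Homoclinic loops tangent to $\Pi_\sigma$ were studied by Turaev and Shilnikov (\cite{TS}). On the other hand, there is no Hamiltonian counterpart of the Lorenz attractor.

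\begin{maincorollary}\label{lorenz}
Let $(H,\Lambda)$ be a star system whose singularities are nondegenerate, with $\Lambda=\omega(y)$ for some $y\in\Lambda$. Then $\Lambda$ is either a point or a uniformly hyperbolic set without singularities.
\end{maincorollary}

In the second theorem the hypothesis concerns only the closed orbits passing near one point.

\begin{maintheorem}\label{global}
Let $\mathcal E$ be a compact connected component of a level of $H\in C^2(M,\R)$. Suppose there are an open set $V$ meeting $\mathcal E$ and $\delta>0$ such that, whenever $\|G\|<\delta$, every closed orbit of $H+G$ meeting $V$ is hyperbolic. Then $\mathcal E$ contains no singularity and is Anosov. Moreover, for every invariant probability measure on $\mathcal E$, all Lyapunov exponents of $\Phi_H^t$ have modulus at least $\delta$.
\end{maintheorem}

If $\mathcal E$ is known to be regular, the Anosov property is close to Newhouse's dichotomy (\cite{N}). The main point is that regularity is a conclusion.

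\begin{remark}
We do not know whether nondegeneracy can be dropped from (b). Chain recurrent sets having both wandering points and degenerate singularities are covered only by item (1).
\end{remark}

\section{Star systems are transversally hyperbolic - proof of Theorem~\ref{local}}

\subsection{A spectral gap along closed orbits}
We say that a line $\ell$ \emph{has gap $\delta>0$} for $H$ if
\begin{equation}\label{gap}
\delta^2\int_\R\psi(t)^2\,|\Phi_H^t\xi|^2\,dt\leq\int_\R\psi'(t)^2\,|\Phi_H^t\xi|^2\,dt
\end{equation}
for all $\xi\in\NN_\ell$ and all compactly supported Lipschitz functions $\psi$. This property is invariant under the flow. It is also closed: it passes to the limit when $\ell_n\to\ell$, $\delta_n\to\delta$, and $H_n\to H$ near the orbit of the base point of $\ell$. Finally, it implies that $|\Phi_H^t\xi|$ is unbounded on $\R$ for $\xi\neq0$. Indeed, for a bounded orbit, replacing $\psi(t)$ by $\psi(t/T)$ makes the right-hand side $O(1/T)$.

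\begin{lemma}\label{hardy}
Let $\gamma$ be a closed orbit of $H$. Suppose that, for $\|G\|<\delta$, all closed orbits of $H+G$ in a fixed Hausdorff neighbourhood of $\gamma$ are hyperbolic. Then the lifts of the points of $\gamma$ have gap $\delta$.
\end{lemma}

\begin{proof}
The orbit $\gamma$ persists under perturbation and the gap is a closed condition, so we may assume that $H$ is smooth. Along $\gamma$ we identify $\NN$ with the $J$-invariant bundle $\{X_H,JX_H\}^\perp$. In a periodic unitary frame, $\Phi_H^t$ is generated by $\dot\xi=J_0S(t)\xi$, where $J_0$ is the standard complex structure and $S$ is symmetric and periodic. The operator $\mathcal A=J_0\frac{d}{dt}+S$ is self-adjoint on $L^2(\R,\R^{2d-2})$, with domain $H^1$.

Take a smooth compactly supported $\varphi$ with $\varphi(r)=r^2/2$ near $0$ and $|\varphi''|\leq1$. Put $G=\rho^2\varphi(\dist(\cdot,\gamma)/\rho)$. Then $\|G\|\leq1+o(1)$ as $\rho\to0$. On $\gamma$ we have $dG=0$, and $\nabla^2G$ is the orthogonal projection onto $X_H^\perp$. Hence $\gamma$ is an orbit of $H+aG$, and $S$ is replaced by $S\pm a$, with a fixed sign.

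For $|a|<\delta$ and $\rho$ small, this orbit is hyperbolic. The Green function of its exponential dichotomy then inverts $\mathcal A\pm a$. So the spectrum of $\mathcal A$ misses $(-\delta,\delta)$, and $\|\mathcal Af\|_{L^2}\geq\delta\|f\|_{L^2}$. Taking $f(t)=\psi(t)\Phi_H^t\xi$ gives \eqref{gap}.
\end{proof}

At a hyperbolic singularity, a \emph{tangency line} is a line $\R(u+s)$ with $0\neq u\in V^u$, $0\neq s\in V^s$ and $\omega(u,s)=0$. Such lines exist because $d\geq2$.

\begin{lemma}\label{tangency}
A tangency line has no gap.
\end{lemma}

\begin{proof}
The vectors $u$ and $-s$ define the same nonzero class $\xi\in\NN_\ell$. Hence $|\Phi_H^t\xi|\leq\min\{|e^{tA}u|,|e^{tA}s|\}$, which is bounded.
\end{proof}

\begin{lemma}\label{splitting}
Let $\widehat P$ be a compact, invariant, chain recurrent set of lines with gap $\delta$, and let $P$ be its projection to $M$. Assume that the only line of $\widehat P$ over a regular point is its lift. Assume also that every hyperbolic singularity $\sigma\in P$ is simple, and that the lines of $\widehat P$ over $\sigma$ lie in $\Pi_\sigma$. Then $P$ is transversally hyperbolic, with $\dim E^c=2$.
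\end{lemma}

\begin{proof}
A linear flow over a compact chain recurrent base with no nonzero bounded orbit is uniformly hyperbolic (\cite{Se}). So $\NN=\NN^s\oplus\NN^u$ over $\widehat P$. Both summands are isotropic, hence of dimension $d-1$.

Fix an ergodic measure on $\widehat P$, and let $\alpha$ be the exponent of $DX_H^t$ along $\ell$. By the filtration $\ell\subset\ell^\omega\subset TM$, the exponents of $DX_H^t$ are $\alpha$, $-\alpha$ and those of $\Phi_H^t$. We claim that
\begin{equation}\label{exponents}
\text{every exponent of $\Phi_H^t$ has modulus greater than $|\alpha|$.}
\end{equation}
If almost every base point is regular, then $\alpha=0$, because $|X_H|$ is recurrent along almost every orbit. Otherwise the measure lies over one singularity $\sigma$, and the exponents of $DX^t_H$ are the real parts of the eigenvalues of $A$. If $\sigma$ is not hyperbolic, one of these vanishes, which forces $\alpha=0$. If $\sigma$ is hyperbolic, then $|\alpha|=\lambda$ and $\sigma$ is simple. In all cases \eqref{exponents} holds.

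A continuous subadditive cocycle whose growth rate is negative for every ergodic measure is uniformly negative at some time (\cite{Sc}). By \eqref{exponents}, it follows that $\NN^u$ dominates $\ell$ and $\ell$ dominates $\NN^s$. Therefore $\ell$ has continuous invariant complements $E^u$ and $E^s$ in the preimages of $\NN^u$ and $\NN^s$ in $\ell^\omega$. The sum $E^s\oplus E^u$ is symplectic. Its $\omega$-orthogonal $E^c$ is an invariant plane containing $\ell$, with exponents $\pm\alpha$. By \eqref{exponents} and \cite{Sc} again, $E^s\oplus E^c\oplus E^u$ is dominated.

Dominated splittings with given dimensions are unique. So, over a singularity, this splitting is a spectral splitting of $A$ and does not depend on $\ell$. It therefore descends continuously to $P$.
\end{proof}

\subsection{Perturbation lemmas}
We need Hayashi's connecting lemma (\cite{Ha,WX}) in a form that is Hamiltonian, localized and uniform, so we include a proof. Tiles and shortcuts are used as in \cite{BC}. The first step replaces the linear algebra of \cite{PR} by an extremal argument modelled on John's ellipsoid.

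\begin{lemma}\label{linear}
Let $T_0,\dots,T_{N-1}$ be linear isomorphisms from $\R^m$ to Euclidean spaces. There are a Euclidean norm $|\cdot|_*$, multiples $|\cdot|_k$ of the norms $|T_k\cdot|$, and $|\cdot|_*$-symmetric operators $R_k\geq0$ such that
$$|v|_*\leq|v|_k,\qquad\sum_kR_k=\mathrm{Id},\qquad|R_kv|_k\leq\frac mN|v|_*.$$
\end{lemma}

\begin{proof}
On positive definite quadratic forms $g$, consider
$$F(g)=\frac1N\sum_k\log\max_{v\neq0}\frac{g(v)}{|T_kv|^2}-\frac1m\log\det g.$$
This function is scale invariant, and proper on $\{\det g=1\}$. Let $|\cdot|_*^2$ be a minimizer. Scale $|T_k\cdot|$ so that $|v|_k\geq|v|_*$, with equality on a nonzero subspace $Y_k$. The one-sided derivative of $F$ in a symmetric direction $S$ gives
$$\frac1N\sum_k\ \max_{v\in Y_k,\,|v|_*=1}\langle Sv,v\rangle_*\geq\frac1m\operatorname{tr}S.$$
By convex separation, $\frac1m\mathrm{Id}=\frac1N\sum_kB_k$, where each $B_k$ is a convex combination of orthogonal projections onto lines of $Y_k$. Take $R_k=\frac mNB_k$.
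\end{proof}

The next lemma is the lift property of \cite{PR}, with constants that do not deteriorate near singularities.

\begin{lemma}\label{lift}
Given $H$, a compact set $K$ and $\epsilon>0$, there are $\tau,\eta>0$ such that every regular $p\in K$ admits $\rho_0>0$ with the following property. Let $\|H'-H\|<\rho_0$ and $0<\rho<\rho_0$. Let $c,\tilde c$ be orbits of $H'$ of equal energy, with $\dist(c(0),p)<\rho_0$ and $\dist(c(0),\tilde c(0))\leq\eta\rho$. Then there is $G$ with $\|G\|<\epsilon$, supported in the $\rho$-neighbourhood of $c([\tau/3,2\tau/3])$, such that the orbit of $c(0)$ for $H'+G$ stays $\rho$-close to $c$ up to time $\tau$ and leaves the support along $\tilde c$.
\end{lemma}

\begin{proof}
Work in a chart of a fixed finite Darboux atlas near $K$. Let $Y=X_H(p)^\perp$ and $W=Y\cap\ker dH(p)$. In time $\tau$ the direction of $\dot c$ turns by $O(\tau)$, uniformly in $p$. So, for $\tau$ small, $(t,y)\mapsto c(t)+y$ with $y\in Y$ gives $C^2$ coordinates. Fix a bump function $\beta\geq0$ of integral one supported in $(\tau/3,2\tau/3)$, and a cutoff $\psi$ equal to $1$ on $[0,1/2]$ and to $0$ near $[1,\infty)$. For $w\in W$ with $|w|\leq w_0$, put
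$$G_w(c(t)+y)=\rho\,\beta(t)\,\psi(|y|/\rho)\,\omega(w,y).$$
Then $\|G_w\|\leq C_\tau w_0+O_p(\rho)$, where only the last constant depends on $p$. Where $|y|\leq\rho/2$, we have $X_{G_w}=\rho\beta(t)(w+O(\tau|w|))+O_p(\rho^2)$. For $w_0$ small, Gronwall's inequality gives
$$X^\tau_{H'+G_w}(c(0))=c(\tau)+\rho\,(w+O(\tau|w|))+O_p(\rho^2).$$
This point has the energy of $c$. The local orbits of that energy near $c(\tau)$ are parametrized by $W$, through a map whose derivative is $O(\tau)$-close to the orthogonal projection. By a degree argument, all those within $\rho w_0/2$ of $c(\tau)$ are reached. Choose $\tau$, then $w_0$ and $\eta$, and finally $\rho_0$.
\end{proof}

\begin{lemma}\label{connect}
Let $H_n\to H$, and let $K$ be a compact subset of an open set $U$. Let $z_1,\dots,z_p,z_{p+1}=z_1$ be regular non-periodic points of $H$. For each $n$, suppose that $H_n$ has $p$ orbit arcs in $K$, all of the same energy, such that the ends of the $i$-th arc converge to $z_i$ and $z_{i+1}$. Suppose also that the total duration tends to infinity. Let $\epsilon>0$.

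Then, for infinitely many $n$, some $H_n'$ with $\|H_n'-H_n\|<\epsilon$ has a closed orbit in $U$ passing $\epsilon$-close to $z_1$. Alternatively, if points $q_n$ of the arcs converge to a singularity $\sigma$, the closed orbit can be required to pass through $q_n$, with $H_n'=H_n$ on a fixed neighbourhood of $\sigma$.
\end{lemma}

\begin{proof}
Pass to a subsequence. An arc of bounded duration can be deleted by prolonging the preceding one, so we assume that all durations tend to infinity. We can then slide the jumps along orbits, keeping $z_1$, so that any two $z_i$ are equal or on distinct orbits. In the first alternative, let $q_n$ be the point one time unit before the end of an arc arriving near $z_1$. We regard the arcs as a path with jumps from $q_n$ to itself.

\emph{Boxes.} Take $\tau$ from Lemma~\ref{lift} and an integer $N$, to be fixed below. For $z=z_i$, take small sections orthogonal to the flow at the points $X_H^{k\tau}(z)$, $0\leq k\leq N$. Label the orbits of $H_n$ of the given energy by their intersection with the first section, identified with a point of $\NN_{\R X_H(z)}=\R^{2d-2}$. Apply Lemma~\ref{linear} to $T_k=\Phi_H^{k\tau}$, and let $D$ be a small open $|\cdot|_*$-ball centred at $0$. The orbits labelled by $D$ form a box made of $N$ slabs. For $D$ small and $n$ large, the boxes of distinct $z_i$ are embedded, disjoint, contained in $U$ and away from $\lim q_n$. Moreover, distances in the $k$-th section agree, up to a factor $2$, with those given by $|T_k\cdot|$.

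By Lemma~\ref{lift} there is $\kappa\geq1$, independent of $N$, with the following property. In slab $k$, label $y$ can be steered to label $y'$ by a perturbation of norm less than $\epsilon$ that affects only the $|\cdot|_k$-ball of centre $y$ and radius $\kappa|y-y'|_k$. Disjoint balls give disjoint supports.

\emph{First shortcuts.} Partition $D$ into Whitney cubes $C$, whose diameters $s_C$ lie between $\frac1{100}$ and $\frac1{10}$ of $\dist_*(C,\partial D)$, with $0$ interior to one of them. There is $\nu=\nu(d)$ such that, for each $C$, at most $\nu$ cubes $C'$ satisfy $\dist_*(C,C')\leq2s_C+s_{C'}$. We fix $N\geq2d(7\kappa)^{2\nu}$.

For $n$ large, each jump of the path takes place in a central cube. Follow the path and, on arriving at a cube of a first section, jump to the last point at which the path leaves from that cube. Now each cube $C$ is used at most once, with a jump from $y_C$ to $y_C'$. Spread this jump over the slabs, using the labels
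$$y_{C,k}=y_C+\sum_{j<k}R_j(y_C'-y_C),\qquad0\leq k\leq N.$$
They are within $|\cdot|_*$-distance $s_C$ of $C$. The passage through slab $k$ begins and ends in the $|\cdot|_k$-ball of centre $y_{C,k}$ and radius $2ds_C/N$.

\emph{Second shortcuts.} Fix a slab and consider these finitely many balls. Whenever the $3\kappa$-dilates of two balls meet, replace both by the $7\kappa$-dilate of the larger one, which contains them. A ball formed from $j$ original balls has a centre $y_{C,k}$ and radius at most $(7\kappa)^{j-1}2ds_C/N$. If $j\leq2\nu$, this radius is at most $s_C/(7\kappa)$. Since $|\cdot|_*\leq|\cdot|_k$, the definition of $\nu$ then gives $j\leq\nu$. By induction, $j$ never exceeds $\nu$. The process ends with balls whose $3\kappa$-dilates are disjoint and contained in $D$.

Do this in every slab, and follow the path again. On entering one of the final balls, jump to the last exit from it. Now every passage through a slab takes place in one of these balls, and each ball is used at most once. Each remaining jump is realized by a perturbation inside the corresponding dilate. The supports are disjoint and miss the rest of the path, so the sum of these perturbations produces a closed orbit through $q_n$.
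\end{proof}

A closed orbit has constant energy. To lead it past a singularity, we must therefore also adjust the critical value.

\begin{lemma}\label{passage}
Let $\sigma$ be a nondegenerate singularity of $H$, and let $a\in W^s_{loc}(\sigma)$ and $b\in W^u_{loc}(\sigma)$ be regular. Let $H_n\to H$, and let $\sigma_n$ be the continuation of $\sigma$. Suppose that $\rho_n\to0$ and $e_n-H_n(\sigma_n)=o(\rho_n^2)$.

Then there are $\tilde H_n\to H$, equal to $H_n$ outside $B(\sigma_n,\rho_n)$, and orbit arcs of $\tilde H_n$ of energy $e_n$ whose ends converge to $a$ and $b$. These arcs converge to the union of $\sigma$, the forward orbit of $a$ and the backward orbit of $b$.

Suppose moreover that $\sigma$ is hyperbolic, and that either it is not simple or $a\in W^{ss}(\sigma)$. Then the arcs can be chosen to contain points $q_n\to\sigma$ whose lifts accumulate on a tangency line.
\end{lemma}

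\begin{proof}
Use Darboux coordinates translated to $\sigma_n$. Put $A_n=A$, unless $\sigma$ is hyperbolic and not simple. In that case choose Hamiltonian matrices $A_n\to A$ for which the least positive real part is attained only by one simple pair of non-real eigenvalues. This is possible because $A=\operatorname{diag}(B,-B^T)$ on $V^u\oplus V^s$, the block $B$ can be perturbed freely, and a multiple real eigenvalue can be made non-real.

Let $Q_n$ be the quadratic Hamiltonian of $A_n$. With $\psi$ as in Lemma~\ref{lift}, put $\psi_n(z)=\psi(|z|/\rho_n)$ and
$$\bar H_n=H_n+\psi_n\,(e_n+Q_n-H_n).$$
The Hessians of the $H_n$ are equicontinuous near $\sigma$, so $\bar H_n\to H$. Hence the local stable and unstable manifolds for $\bar H_n$ contain points $a_n\to a$ and $b_n\to b$. Follow $a_n$ forwards to a point $y$, and $b_n$ backwards to a point $w$, both deep inside the region $\{\psi_n=1\}$. For $T$ large, the arc
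$$z(t)=e^{tA_n}y+e^{(t-T)A_n}w,\qquad0\leq t\leq T,$$
stays in that region. It is an orbit of energy $e_n$ for $\tilde H_n=\bar H_n-Q_n(z(0))\psi_n$. As $T\to\infty$ with $n$ fixed, we have $z(0)\to y$, $z(T)\to w$ and $\tilde H_n\to\bar H_n$. So, for $T$ large, the prolonged arc begins near $a_n$ and ends near $b_n$. This proves the first part.

For the second part, write $\dot z(t)=u(t)+s(t)$ for the unstable and stable components with respect to $A_n$. The number
$$f=\omega(u(t),s(t))=\omega(A_ne^{-TA_n}w,A_ny)$$
does not depend on $t$. We show that it vanishes for suitable data with $T$ arbitrarily large. Call \emph{leading} the components along the eigenvalues closest to the imaginary axis. After moving $w$ slightly, its leading component is nonzero.

If $\sigma$ is not simple, arrange the same for $y$. Then $f=e^{-\lambda_nT}(c\cos(\beta_nT+\theta)+o(1))$, where $\lambda_n\pm i\beta_n$ is the leading pair and $c\neq0$. So $f$ has arbitrarily large zeros.

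If $\sigma$ is simple and $a\in W^{ss}(\sigma)$, choose $a_n$ in the strong stable manifold for $\bar H_n$. Then $y$ has zero leading component, and this component changes sign along an arbitrarily short segment through $y$ in $V^s$. For every large $T$, the number $f$ changes sign along that segment.

In both cases, take data with $f=0$, and let $q_n$ be a point of the arc where $|u|=|s|$. Every limit of the lines $\R(u+s)$ at $q_n$ is a tangency line.
\end{proof}

\subsection{Hyperbolicity of the preperiodic set}
Let $(H,\Lambda)$ be a star system, with $U$ and $\delta$ as in the definition. Fix a compact neighbourhood $K\subset U$ of $\Lambda$ and put $P=P(K)$. Let $\widehat P$ be the set of limits of lifts of points on closed orbits $\gamma_n\subset K$ of Hamiltonians $H_n\to H$. It is compact and invariant, and it projects onto $P$. It is chain recurrent, being a union of Hausdorff limits of periodic orbits of converging flows. By Lemma~\ref{hardy}, its lines have gap $\delta$.

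\begin{lemma}\label{simple}
Every hyperbolic singularity $\sigma\in P$ is simple, and every line $\ell\in\widehat P$ over $\sigma$ lies in $\Pi_\sigma$.
\end{lemma}

\begin{proof}
Let $\ell$ be the limit of the lifts of $p_n\in\gamma_n$, and put $e_n=H_n(p_n)$. Choose $\rho_n\to0$ with $\dist(p_n,\sigma_n)=o(\rho_n)$. Then $e_n-H_n(\sigma_n)=o(\rho_n^2)$.

Fix a small closed ball $B\subset U$ around $\sigma$ which isolates $\sigma_n$ for all large $n$. Let $a_n$ be the last point of $\gamma_n$ on $\partial B$ before $p_n$. Follow $\gamma_n$ backwards from $a_n$ until it first meets the closure of $B(\sigma_n,\rho_n)$. From there follow it forwards until it first meets $\partial B$, at a point $b_n$. Along a subsequence, $a_n\to a\in W^s_{loc}(\sigma)$ and $b_n\to b\in W^u_{loc}(\sigma)$. The arc of $\gamma_n$ from $b_n$ to $a_n$ avoids $B(\sigma_n,\rho_n)$.

Suppose that $\sigma$ is not simple, or that $a\in W^{ss}(\sigma)$. Lemma~\ref{passage} supplies a second arc of energy $e_n$, from near $a$ to near $b$, without changing the first one. Apply Lemma~\ref{connect} to these two arcs, with $\epsilon=\delta/4$. We obtain closed orbits in $U$ through the points $q_n$, whose lifts have gap $\delta/2$ by Lemma~\ref{hardy}. The corresponding Hamiltonians converge to $H$ near $\sigma$. So a tangency line has a gap, contradicting Lemma~\ref{tangency}. Hence $\sigma$ is simple and $a\notin W^{ss}(\sigma)$.

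Take a narrow closed cone around $T_\sigma W^{ss}(\sigma)$. If $B$ was chosen small enough, this cone is backward invariant along orbits of $H_n$ in $B$, and vectors staying in it are contracted at a rate larger than $\lambda$. Suppose that $\ell\not\subset\Pi_\sigma+V^u$. Then $e^{-tA}\ell$ is interior to the cone for some $t>0$. So $X_{H_n}$ lies in the cone from $a_n$ until time $t$ before $p_n$. In the limit, $X_H$ lies in the cone along the whole forward orbit of $a$. This gives $a\in W^{ss}(\sigma)$, which is false.

Therefore $\ell\subset\Pi_\sigma+V^u$. The same argument for $-H$ gives $\ell\subset\Pi_\sigma+V^s$, and so $\ell\subset\Pi_\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(1)]
If $(H,\Lambda)$ is a star system, Lemmas~\ref{splitting} and~\ref{simple} show that $P$ is transversally hyperbolic with $\dim E^c=2$. So is its subset $\Pre(\Lambda)$.

Conversely, suppose that $\Pre(\Lambda)$ is transversally hyperbolic. The splitting persists on an open neighbourhood $W$ of this set. A closed orbit in $W$ of a nearby Hamiltonian has $d-1$ contracting and $d-1$ expanding multipliers, so it is hyperbolic. Choose a compact neighbourhood $K'$ of $\Lambda$ with $P(K')\subset W$. By the definition of $P(K')$, all closed orbits in $K'$ of Hamiltonians close enough to $H$ lie in $W$.
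\end{proof}

\subsection{Hyperbolicity of recurrent sets}
We keep the star system $(H,\Lambda)$ and the transversally hyperbolic set $P=P(K)$.

\begin{lemma}\label{nonhyp}
Every non-hyperbolic singularity $\sigma\in\Lambda$ belongs to $P$.
\end{lemma}

\begin{proof}
There are quadratic forms $Q_n\to Q$ whose Hamiltonian matrices have a nonzero imaginary eigenvalue. This is clear if $Q$ is nondegenerate. Otherwise $Q$ is a limit of nondegenerate forms of signature different from $(d,d)$, and these are not hyperbolic. Replace $H$ by $H(\sigma)+Q_n$ on a shrinking ball, as in Lemma~\ref{passage}. The resulting Hamiltonians converge to $H$ and have closed orbits arbitrarily close to $\sigma$.
\end{proof}

\begin{lemma}\label{deadend}
Let $\sigma\in P$ be a nondegenerate singularity of energy $e$. Every point of $P\cap H^{-1}(e)$ close to $\sigma$ has a half-orbit that stays close to $\sigma$ and converges to it.
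\end{lemma}

\begin{proof}
In a chart centred at $\sigma$, such a point $z$ satisfies $Az+o(|z|)=X_H(z)\in E^c(z)$. So $z$ is within $o(|z|)$ of $E^c(\sigma)$. Also $Q(z)=o(|z|^2)$, because $H(z)=e$.

If $\sigma$ is not hyperbolic, then $Q$ is definite on $E^c(\sigma)$, and $z=0$. Otherwise $Q$ vanishes on $E^c(\sigma)=\Pi_\sigma$ only along the two eigenlines. So $z$ lies in one of two disjoint narrow cones around them, and its orbit stays in that cone while it is near $\sigma$. In one cone $|z|$ decreases exponentially in forward time, and in the other it does so in backward time.
\end{proof}

\begin{lemma}\label{recurrent}
Under hypothesis (a) or (b), every regular point $x\in\Lambda$ belongs to $P$.
\end{lemma}

\begin{proof}
We may assume that $x$ is not periodic. Fix a compact neighbourhood $K_0\subset\operatorname{int}K$ of $\Lambda$. Under (a), it suffices to apply Lemma~\ref{connect} to arcs in $K_0$, with $p=1$ and $\epsilon\to0$.

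Assume (b), with $\Lambda\subset H^{-1}(e)$. Let $L_0$ be the union of the $\alpha$- and $\omega$-limit sets of the points of $\Lambda$, and let $L$ be its closure. By the argument just given, the regular points of $L$ lie in $P$. Write $y\rightsquigarrow y'$ if there are orbit arcs of $H$ in $K_0\cap H^{-1}(e)$ whose initial and final points converge to $y$ and $y'$. Call two points of $L_0$ \emph{equivalent} if each is reached from the other by finitely many such steps through points of $L_0$. Points of the same limit set are equivalent.

\emph{Step 1: there are finitely many classes, with disjoint closures.} By compactness, it suffices to show that each $y\in L$ has a neighbourhood in which all points of $L_0$ are equivalent.

If $y$ is a singularity outside $P$, it is isolated in $L$. If it is a singularity in $P$, every limit set passing close to $y$ contains $y$, by Lemma~\ref{deadend}. Now let $y$ be regular, and let $y',y''\in L_0$ be close to it. Since $\ker dH=E^s\oplus\R X_H\oplus E^u$ at $y$, the disc $\mathcal W^u(y')$ meets the local flow saturation of $\mathcal W^s(y'')$. The orbit of the intersection point stays in $K_0$ and goes from $\alpha(y')$ to $\omega(y'')$. So $y''$ is reached from $y'$, and vice versa by symmetry.

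\emph{Step 2: $\alpha(x)$ is reached from $\omega(x)$.} Let $S$ be the closure of the union of the classes reached from $\omega(x)$, and let $S'=L\setminus S$. By Step 1, both sets are compact and invariant. Suppose that $\alpha(x)\subset S'$. By chain recurrence, there are arbitrarily fine pseudo-orbits in $\Lambda$ from $S$ to $S'$.

For each small $\theta>0$ there is $T_\theta$ such that every orbit arc in $\Lambda$ of duration $T_\theta$ meets the open $\theta$-neighbourhood of $L$. Call \emph{$\theta$-crossing} an orbit arc in $\Lambda$, of duration at most $T_\theta+1$, that starts within $\theta$ of $S$ and ends within $\theta$ of $S'$. Taking limits of pieces of the pseudo-orbits, we find $\theta$-crossings for every small $\theta$. Moreover, a $\theta$-crossing contains a $\theta'$-crossing for every small $\theta'>\theta$.

We thus have arbitrarily long nested sequences of $2^{-j}$-crossings, $j\geq j_0$. Let $y$ be a limit of points of the innermost arcs. For every $j\geq j_0$, the backward orbit of $y$ comes within $2^{-j}$ of $S$, and its forward orbit comes within $2^{-j}$ of $S'$. Hence $\alpha(y)\subset S$ and $\omega(y)\subset S'$. This contradicts the definition of $S$.

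\emph{Step 3: closing the cycle.} We now have $x\rightsquigarrow y_1\rightsquigarrow\dots\rightsquigarrow y_k\rightsquigarrow x$, with $y_i\in L_0$, $y_1\in\omega(x)$ and $y_k\in\alpha(x)$. After deleting loops, the cycle arrives at and leaves each singularity or closed orbit $\gamma$ at most once. For each such $\gamma$, stop the incoming arcs at their last entry into a small neighbourhood of $\gamma$, and start the outgoing arcs at their first exit. Along a subsequence, the new ends converge to points $a,b\notin\gamma$ of energy $e$. The forward orbit of $a$ and the backward orbit of $b$ stay near $\gamma$.

It follows that $a\in W^s_{loc}(\gamma)$ and $b\in W^u_{loc}(\gamma)$. This is clear if $\gamma$ is hyperbolic, as all closed orbits in $\Lambda$ are. If $\gamma$ is a non-hyperbolic singularity, it lies in $P$ by Lemma~\ref{nonhyp}. Its centre manifold is then a surface on which $H$ has a strict local extremum at $\gamma$. The orbits of $a$ and $b$ are exponentially asymptotic to orbits of energy $e$ on that surface, hence to $\gamma$.

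If $\gamma$ is a closed orbit, the inclination lemma gives arcs of $H$ of energy $e$ from near $a$ to near $b$. If $\gamma$ is a singularity, we use Lemma~\ref{passage} with $H_n=H$ and $e_n=e$, taking $\rho_n$ so small that the other arcs are unaffected. All jumps now occur at regular non-periodic points. Lemma~\ref{connect}, with $z_1=x$ and $\epsilon\to0$, gives $x\in P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(2)]
If $\Lambda$ is transversally hyperbolic, so is $\Pre(\Lambda)$, and item (1) applies. Conversely, let $(H,\Lambda)$ be a star system. By Lemmas~\ref{nonhyp} and~\ref{recurrent}, the set $\Lambda\setminus P$ consists of hyperbolic singularities, each isolated in $\Lambda$. The splitting of $P$ extends to those lying in a neighbourhood of $P$. The others are finite in number, and there we take $E^c=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lorenz}]
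Suppose that $\Lambda$ is not a point. It is non-wandering and $y$ is regular, so $\Lambda\subset P$ by Lemma~\ref{recurrent}. If $\Lambda$ contained a singularity, the forward orbit of $y$ would come arbitrarily close to it and move away again infinitely often. Lemma~\ref{deadend} forbids this. So $\Lambda$ is transversally hyperbolic and has no singularities.
\end{proof}

\section{Star levels are regular and Anosov - proof of Theorem~\ref{global}}

We use the following observation twice. Let $\Lambda$ be a transversally hyperbolic set of regular points in an energy level, containing $\mathcal W^s(y)$ and $\mathcal W^u(y)$ for all $y\in\Lambda$. Then $\Lambda$ is open in that level. Indeed, the discs $\mathcal W^s(y')$, with $y'$ in the local flow saturation of $\mathcal W^u(y)$, form a continuous family transverse to that saturation. They therefore cover a neighbourhood of $y$ in the level.

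\begin{proof}[Proof of Theorem~\ref{global}]
Fix $x\in V\cap\mathcal E$. By Sard's theorem, there are smooth $H_n\to H$ and points $x_n\to x$ such that $e_n=H_n(x_n)$ is a regular value of $H_n$. Let $\mathcal E_n$ be the component of $H_n^{-1}(e_n)$ through $x_n$. The set $\mathcal E$ has arbitrarily small compact neighbourhoods whose boundary misses its level. So, for large $n$, the sets $\mathcal E_n$ are compact, and they accumulate only on $\mathcal E$.

\emph{Step 1: the lift of $\mathcal E_n$ has gap $\delta_n=\delta-\|H_n-H\|$.} Let $O$ be the union of the orbits of $H_n$ through $V\cap\mathcal E_n$. It is open in $\mathcal E_n$, and points recurrent in both time directions are dense in it. By Lemmas~\ref{connect} and~\ref{hardy}, the lift of $\overline O$ has gap $\delta_n$. This set is chain recurrent, so it is transversally hyperbolic by Lemma~\ref{splitting}. Since $O$ is open and invariant, it contains the strong manifolds of its recurrent points. By continuity, $\overline O$ contains the local strong manifolds of all its points. The observation gives $\overline O=\mathcal E_n$.

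Let $\widehat P$ now be a Hausdorff limit of the lifts of the $\mathcal E_n$. It is compact, invariant and chain recurrent, and its lines have gap $\delta$. Its projection $P$ satisfies $x\in P\subset\mathcal E$.

\emph{Step 2: $P$ contains no hyperbolic singularity.} Suppose that $\sigma$ is one, and use coordinates centred at $\sigma_n$. The numbers $\Delta_n=e_n-H_n(\sigma_n)$ are nonzero and tend to $0$. Passing to a subsequence, and changing the sign of the Hamiltonians if necessary, we assume $\Delta_n>0$.

Let $z_n$ be a point of $\mathcal E_n$ closest to $\sigma_n$. The gradient of $H_n$ at $z_n$ is parallel to $z_n$, so $|dH_n(z_n)z_n|\geq c|z_n|^2$ for some $c>0$. Since $dH_n(z_n)z_n=2\Delta_n+o(|z_n|^2)$, we get $|z_n|^2=O(\Delta_n)$. Thus $\Delta_n^{-1/2}\mathcal E_n$ accumulates on a point of the quadric $\{Q=1\}$. This quadric is regular, and it is connected because $Q$ has signature $(d,d)$ with $d\geq2$. So $\Delta_n^{-1/2}\mathcal E_n$ accumulates on all of it.

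Consequently, $\widehat P$ contains every line $\R Az$ with $z\neq0$ and $Q(z)\geq0$. Take a tangency line $\R(u+s)$. Since $Q$ vanishes on $V^u$ and on $V^s$, the numbers $Q(A^{-1}(u\pm s))$ are opposite. So one of the tangency lines $\R(u\pm s)$ belongs to $\widehat P$, contradicting Lemma~\ref{tangency}.

\emph{Step 3: conclusion.} By Lemma~\ref{splitting}, $P$ is transversally hyperbolic with $\dim E^s=d-1\geq1$. For large $n$ the splitting extends to $\mathcal E_n$, whose strong manifolds lie in $\mathcal E_n$. In the limit, $P$ contains the local strong manifolds of all its points.

Suppose that $\sigma\in P$ is a singularity. The disc $\mathcal W^s(\sigma)\subset P$ is forward invariant, so $X_H$ is tangent to it. There $X_H\in E^s\cap E^c=\{0\}$. This is impossible, since the points of the disc converge to $\sigma$. Hence $P$ consists of regular points. By the observation, it is open and closed in $\mathcal E$. So $\mathcal E=P$ is regular and Anosov.

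Finally, suppose that an invariant measure has an exponent $\alpha$ for $\Phi_H^t$ with $|\alpha|<a<\delta$. An Oseledets vector $\xi$ satisfies $|\Phi_H^t\xi|=e^{\alpha t+o(|t|)}$ as $t\to\pm\infty$. By truncation, \eqref{gap} then holds for $\psi(t)=e^{-a|t|}$. This gives $\delta\leq a$, a contradiction.
\end{proof}

\end{document}
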